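# Computing the star discrepancy faster than $n^{d/2+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 1996, the best known bound for computing the star discrepancy of $n$ points in fixed dimension $d$ has been $O(n^{d/2+1})$. We give a deterministic exact algorithm with running time $O(n^{(d+1)/2}\log n)$. It adapts the marked-point recursion that Chan and Har-Peled used for the smallest $k$-enclosing rectangle. We save a further polynomial factor in every even dimension $d\ge4$. In dimension three we prove that the problem is subquadratically equivalent to $(\min,+)$-convolution, and hence solvable in truly subquadratic time. Finally, under the combinatorial clique hypothesis, we raise the lower bound on the exponent from about $d/4$ to $d/2$, which is tight for $(1+\varepsilon)$-approximation.

## 1. Introduction

Let $P$ be a multiset of $n$ points in $[0,1)^d$. For $\theta\in[0,1]^d$, let $C_P(\theta)$ be the number of its points in the box $[0,\theta)=\prod_i[0,\theta_i)$. The *star discrepancy* of $P$ is

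$$D^*(P)=\sup_{\theta\in[0,1]^d}\Big|\frac{C_P(\theta)}n-\prod_{i=1}^d\theta_i\Big|.$$

It is the standard measure of quality for quasi-Monte Carlo point sets. Throughout, $d\ge3$ is a constant and $\tilde O$ hides polylogarithmic factors. Arithmetic on coordinates has unit cost.

### Previous results

Dobkin, Eppstein and Mitchell [9] compute $D^*(P)$ in $O(n^{d/2+1})$ time. They partition the space of corners $\theta$ into $O(n^{d/2})$ cells and run a linear-time dynamic program in each. Faster methods have been called for, since evaluating $D^*$ is a bottleneck in constructing good point sets [7]. However, Owen's survey of August 2026 [14, §3.3] still gives this as the best known bound. For $d=3$ one can also obtain $\tilde O(n^2)$ by running the near-linear planar algorithm of [9] on $n$ cross-sections. That gives no improvement for $d\ge4$.

The problem is NP-hard when $d$ is part of the input [11]. Giannopoulos, Knauer, Wahlström and Werner [10] reduce $k$-clique on $M$ vertices to the star discrepancy of $O(M^2)$ points in dimension $2k$. The *combinatorial clique hypothesis* says that no combinatorial algorithm detects a $k$-clique in time $O(M^{k-\gamma})$ for any $k\ge3$ and $\gamma>0$. (As usual, "combinatorial" informally excludes fast matrix multiplication and similar algebraic methods.) Under this hypothesis, [10] bounds the exponent from below by about $d/4$.

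### New results

**Theorem 1.** $D^*(P)$ can be computed exactly and deterministically in time $O(n^{(d+1)/2})$ for even $d$, and $O(n^{(d+1)/2}\log n)$ for odd $d$.

**Theorem 2.** For even $d\ge4$, the time can be reduced to $\tilde O(n^{(d+1)/2-1/(8d^2)})$.

The $(\min,+)$-convolution of sequences $\alpha,\beta$ is the sequence $k\mapsto\min_{i+j=k}(\alpha_i+\beta_j)$.

**Theorem 3.** Let $d=3$. Consider coordinates that are $O(\log n)$-bit rationals, and convolutions of polynomially bounded integers.

(a) If $(\min,+)$-convolution of length $M$ takes $O(M^{2-\delta})$ time, with $0<\delta\le1$, then $D^*(P)$ can be computed in $\tilde O(n^{2-\delta/16})$ time.

(b) Conversely, a truly subquadratic algorithm for $D^*(P)$ gives one for $(\min,+)$-convolution, by a combinatorial reduction.

Alman and Vassilevska Williams [2] recently proved that the premise of (a) holds for some $\delta>0$. So the three-dimensional problem is unconditionally solvable in truly subquadratic time, and (b) shows that such a convolution algorithm was necessary.

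A *$(1+\varepsilon)$-approximation* is a number between $D^*(P)$ and $(1+\varepsilon)D^*(P)$.

**Theorem 4.** Detecting a $d$-clique in an $M$-vertex graph reduces, in $\tilde O(M^2)$ time, to $(1+d^{-2})$-approximating the star discrepancy of $\tilde O(M^2)$ points in dimension $d$. Hence, under the combinatorial clique hypothesis, no combinatorial algorithm computes such an approximation in time $O(n^{d/2-\gamma})$ with $\gamma>0$.

Known tools give a matching $\tilde O(n^{d/2})$ approximation algorithm (Section 6.2). For exact combinatorial algorithms, the possible range of the exponent shrinks from about $[d/4,\,d/2+1]$ to $[d/2,\,d/2+1/2]$. We do not close this remaining gap.

### The idea

Chan and Har-Peled [6], extending an approach of Barbay et al. [3], recursively narrow the ranges of two sides of a rectangle. When these ranges contain $O(q)$ points, only those *marked* points can still change status. The marked points cut the remaining choices into fragments. Within a fragment, all future changes shift the point count by the same amount, so it suffices to store one best candidate for each fragment and each count. Because their target count $k$ is fixed, only $O(q)$ counts matter.

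For discrepancy, every count matters. We recurse on half of the coordinates and keep two kinds of summaries. The first has length $O(n/q)$ per fragment and is passed down the recursion. The second has length $O(q)$ and is passed up. They meet at $q\approx\sqrt n$, where matrix searching combines them in linear time. Tables of extreme volumes indexed by point count already appear in [9]. Our saving comes from sharing these tables between cells, so that they are only ever shifted and merged.

## 2. Preliminaries

Sort the points along each axis $i$, breaking ties arbitrarily. This gives distinct ranks $r_i(p)\in\{1,\dots,n\}$ and sorted coordinates $\xi_i(1)\le\dots\le\xi_i(n)$. Put $\xi_i(0)=0$, and $\xi_i(k)=1$ for $k>n$.

Let $N=m^2$ be the least power of $4$ greater than $n$, and write $[N]=\{0,\dots,N-1\}$. Vectors are compared coordinatewise. For a vector $a$ of nonnegative integers, let

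$$c(a)=|\{p\in P: r(p)\le a\}|.$$

Since ranks are distinct, $c$ has the *unit-step property*: increasing one coordinate of $a$ by one increases $c(a)$ by zero or one.

**Lemma 5.** We have
$$nD^*(P)=\max_{a\in[N]^d}\max\Big\{c(a)-n\prod_i\xi_i(a_i),\ \ n\prod_i\xi_i(a_i+1)-c(a)\Big\}.$$

*Proof.* Given $\theta$, put $a_i=|\{p:p_i<\theta_i\}|$. Then $C_P(\theta)=c(a)$ and $\xi_i(a_i)\le\theta_i\le\xi_i(a_i+1)$. This proves "$\le$".

Conversely, fix $a$. The choice $\theta_i=\xi_i(a_i+1)$ gives $C_P(\theta)\le c(a)$. For every $\eta>0$, the choice $\theta_i=\min(1,\xi_i(a_i)+\eta)$ gives $C_P(\theta)\ge c(a)$. Letting $\eta\to0$ proves "$\ge$". ∎

It therefore suffices to maximize, over $[N]^d$, two functions of the form

$$F(a)=\sigma\Big(c(a)-n\prod_i w_i(a_i)\Big),$$

where $\sigma\in\{+1,-1\}$ and each $w_i$ is nonnegative and nondecreasing on the nonnegative integers. Fix one such $F$. Write $\operatorname{opt}$ for $\min$ if $\sigma=+1$, and for $\max$ if $\sigma=-1$. For a vector $x$ on a subset of the axes, write $w(x)=\prod_i w_i(x_i)$.

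**Lemma 6.** Let $\alpha,u$ be real sequences of length $K$, and let $\beta,v$ be real sequences of length $L$. If $u$ and $v$ are nondecreasing, then $\max_{k,l}\sigma(\alpha_k+\beta_l-u_kv_l)$ can be computed in $O(K+L)$ time.

*Proof.* The mixed second difference of this matrix is $-\sigma(u_{k+1}-u_k)(v_{l+1}-v_l)$, which has constant sign. After reversing the columns if necessary, the matrix is totally monotone. The SMAWK algorithm [1] finds all row maxima of such a matrix in $O(K+L)$ time. ∎

## 3. Proof of Theorem 1

Let $s=\lfloor d/2\rfloor$ and $t=\lceil d/2\rceil$. Split the axes arbitrarily into $s$ *$x$-axes* and $t$ *$y$-axes*. Write $a=(x,y)$ and $r(p)=(r_x(p),r_y(p))$.

### 3.1 Marked points and grids

Consider the tree of dyadic cubes $Y\subseteq[N]^t$. The root has side $N$, and a cube of side $q>1$ has $2^t$ children of side $q/2$. The cubes of side $q$ form *level $q$*.

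Let $Y$ have side $q$. A point $p$ is *marked for $Y$* if, on at least one $y$-axis, its rank lies in the corresponding side of $Y$. At most $tq$ points are marked.

Partition each $x$-axis $i$ into intervals by starting a new interval at every multiple of $N/q$, and at $r_i(p)$ for every marked $p$. Let $G(Y)$ be the resulting grid on $[N]^s$. It has $O(q^s)$ cells, each with sides at most $N/q$.

If $Y'$ is a child of $Y$, then every cut of $G(Y')$ is a cut of $G(Y)$. So each cell of $G(Y')$ is a union of cells of $G(Y)$.

**Lemma 7.** Let $y_0$ be the lowest corner of $Y$, and let $X\in G(Y)$. For $y\in Y$, the quantity
$$e_{X,Y}(y)=c(x,y)-c(x,y_0)$$
is the same for all $x\in X$.

*Proof.* It counts the points with $r_x(p)\le x$, $r_y(p)\le y$ and $r_y(p)\not\le y_0$. The last two conditions force $p$ to be marked. For a marked point, the truth value of $r_x(p)\le x$ is constant on $X$. ∎

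### 3.2 The two summaries

For $X\in G(Y)$, define

$$A_{X,Y}[k]=\operatorname{opt}\{w(x):x\in X,\ c(x,y_0)=k\},$$
$$B_{X,Y}[l]=\operatorname{opt}\{w(y):y\in Y,\ e_{X,Y}(y)=l\}.$$

Each table is indexed by the values that actually occur. By the unit-step property, these form an interval of integers. The table $A_{X,Y}$ has at most $sN/q$ entries, and $B_{X,Y}$ has at most $tq$.

Both tables are nondecreasing. To see this for $A$, let $k$ and $k+1$ be indices.

- If $\operatorname{opt}=\min$, take an optimal $x$ for $k+1$ and walk down to the lowest corner of $X$ by unit steps. The walk passes through count $k$, and $w$ never increases.
- If $\operatorname{opt}=\max$, take an optimal $x$ for $k$ and walk up to the highest corner. The walk passes through count $k+1$, and $w$ never decreases.

The argument for $B$ is identical.

On $X\times Y$ we have $c(x,y)=c(x,y_0)+e_{X,Y}(y)$. Since $w\ge0$, it follows that

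$$\max_{X\times Y}F=\max_{k,l}\ \sigma\big(k+l-nA_{X,Y}[k]\,B_{X,Y}[l]\big).\tag{1}$$

At level $q=m$ both tables have length $O(m)$, so Lemma 6 evaluates (1) in $O(m)$ time.

### 3.3 Recurrences

Let $Y'$ be a child of $Y$, with lowest corner $y_0'$. For $X\in G(Y)$, let $X'$ be the cell of $G(Y')$ containing $X$, and define the *shift* $h(X,Y')=e_{X,Y}(y_0')$. For $x\in X$ and $y\in Y'$, Lemma 7 gives

$$c(x,y_0')=c(x,y_0)+h(X,Y'),\qquad e_{X,Y}(y)=e_{X',Y'}(y)+h(X,Y').$$

The cells $X\subseteq X'$ partition $X'$, and the children partition $Y$. Therefore

$$A_{X',Y'}[k]=\operatorname*{opt}_{X\in G(Y),\ X\subseteq X'}A_{X,Y}[k-h(X,Y')],\tag{2}$$

$$B_{X,Y}[l]=\operatorname*{opt}_{Y'\text{ child of }Y}B_{X',Y'}[l-h(X,Y')].\tag{3}$$

Terms whose index is out of range are omitted.

### 3.4 The algorithm

1. At the root, each cell is a single vector $x$, and its $A$-table has the single entry $A[0]=w(x)$. Apply (2) down to level $m$.
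2. At a leaf $Y=\{y\}$, each $B$-table has the single entry $B[0]=w(y)$. Apply (3) up to level $m$.
3. Evaluate (1) for every $Y$ at level $m$ and every $X\in G(Y)$. Return the largest value.

The sets $X\times Y$ in step 3 partition $[N]^d$, so the output is $\max F$.

**Running time.** Consider a cube $Y$ of side $q$. The sorted lists of marked points for its children are obtained by filtering its own lists, in $O(q)$ time.

For a child $Y'$, all the shifts can be found in $O(q^s)$ time. Place each marked point with $r_y(p)\le y_0'$ and $r_y(p)\not\le y_0$ in the cell of $G(Y)$ whose lowest corner is $r_x(p)$. Then take $s$-dimensional prefix sums.

If $q>m$, recurrence (2) reads each entry of each $A$-table of $Y$ once per child. This costs $O(q^s\cdot N/q)$. If $q\le m$, recurrence (3) costs $O(q^s\cdot q)$, and step 3 fits within this bound when $q=m$. Hence level $q$ costs

$$O\big((N/q)^t\,q^s\min(q,N/q)\big).\tag{4}$$

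If $t=s$, this is $O(N^s\min(q,N/q))$. Summing over powers of two gives $O(N^{s+1/2})$.

If $t=s+1$, each level costs $O(N^{s+1})$, for a total of $O(N^{s+1}\log N)$. This proves Theorem 1. ∎

A depth-first implementation uses $\tilde O(n^{\lfloor d/2\rfloor})$ space.

Call a dyadic interval of length $m$ a *block*. We record a special case for later use.

**Corollary 8.** Let $d=3$. If two coordinates are confined to given blocks and the third is free, then $F$ can be maximized in $O(N\log N)$ time.

*Proof.* Let $Y$ be the product of the two blocks. As $s=1$, all its $A$-tables can be computed directly in $O(N)$ time. Steps 2 and 3 within $Y$ cost $\sum_{q\le m}O((m/q)^2q^2)=O(N\log N)$, where $q$ ranges over powers of two. ∎

## 4. Few coordinate values can be optimal

A *tile* is a product $Q=Q_1\times\dots\times Q_d$ of blocks. There are $m^d$ tiles. Let $a^*$ be the lexicographically smallest maximizer of $F$.

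The next lemma discards almost all coordinate values in an average tile. Its proof is in the spirit of kinetic tournaments [4].

**Lemma 9.** Let $g\le\sqrt m$ be a power of two. In time $\tilde O(m^{d+1}/g)$ one can compute *candidate sets* $K_i(Q)\subseteq Q_i$, for all tiles $Q$ and axes $i$, such that:

(i) if $a^*\in Q$, then $a^*\in\prod_iK_i(Q)$;

(ii) $\sum_Q\sum_i|K_i(Q)|=\tilde O(gm^d)$.

*Proof.* Fix an axis $i$ and a block $I$ on it. Write $a=(b,z)$, where $b\in I$ and $z$ holds the other coordinates.

The tiles with $Q_i=I$ split into $O(m^{d-2})$ diagonal *chains* $Q^0,\dots,Q^{L-1}$, with $L\le m$, where the lowest $z$-corner of $Q^j$ is $z^j=z^0+j(m,\dots,m)$. Define $z^L$ by the same formula. Every $z$ occurring in $Q^j$ satisfies $z^j\le z\le z^{j+1}$. Over all $i$ and $I$ there are $O(m^{d-1})$ chains. We treat one of them.

Let $J\subseteq I$ be a dyadic interval with $|J|\ge2$. Let $S_J(z)$ be the set of points with $r_i(p)\in J$ whose other ranks are at most $z$. Up to a term independent of $b\in J$, the value $F(b,z)$ equals

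$$\sigma\big(|\{p\in S_J(z):r_i(p)\le b\}|-n\,w(z)\,w_i(b)\big).$$

Let $\chi_J(z)=1$ if some $b'$ in the right half of $J$ has a strictly larger value than every $b$ in the left half. Otherwise let $\chi_J(z)=0$. Thus $\chi_J(z)$ identifies the half containing the smallest maximizer in $J$, and it can be evaluated in $O(|J|)$ time.

With $S_J$ held fixed, the differences $F(b',z)-F(b,z)$ for $b'>b$ are all monotone in $w(z)$, in the same direction. Hence *for fixed $S_J$, the bit $\chi_J$ is a monotone function of $w(z)$*.

Call $J$ *short* if $|J|\le m/g$. Call it *decided in $Q^j$* if it is short and

$$S_J(z^j)=S_J(z^{j+1}),\qquad \chi_J(z^j)=\chi_J(z^{j+1}).$$

Both $S_J(z)$ and $w(z)$ are monotone in $z$. So if $J$ is decided, $\chi_J$ is constant on $z^j\le z\le z^{j+1}$.

Define $K_i(Q^j)$ by descending from $I$ through its dyadic subintervals. At a decided interval, enter only the half indicated by $\chi_J$. At any other interval, enter both halves. The candidates are the singletons reached. Their number is at most one plus the number of undecided intervals.

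With the other coordinates of $a^*$ fixed, $a_i^*$ is the smallest maximizer in every interval containing it. It is therefore reached, which proves (i).

For (ii), note first that fewer than $g$ intervals are not short. For a short $J$, the sets $S_J(z^j)$ increase with $j$ and have size at most $|J|$. So the indices $0,\dots,L$ split into at most $|J|+1$ runs on which $S_J$ is constant. Within a run, $\chi_J$ changes at most once. Thus $J$ is undecided in at most $2|J|+1$ tiles of the chain. Summing over $J$ gives $O(gm+m\log m)$ candidates per chain, which proves (ii).

Finally, the runs of a short $J$ are found by sorting the indices at which its points enter $S_J$. Binary search locates the change of $\chi_J$ in each run. This takes $\tilde O(|J|^2)$ time for $J$, and $\sum_{J\text{ short}}|J|^2=O(m^2/g)$. The descents then take $\tilde O(1)$ time per candidate. The cost per chain is $\tilde O(m^2/g+gm)=\tilde O(m^2/g)$. ∎

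## 5. Below the exponent $(d+1)/2$

In this section a range tree, built in $\tilde O(n)$ time, evaluates $c(a)$ in $\tilde O(1)$ time. Both algorithms maximize $F$ over a collection of subsets, one of which contains $a^*$.

### 5.1 Proof of Theorem 2

Here $s=t=d/2\ge2$. Let $g$ be the largest power of two with $g\le m^{1/(4d^2)}$, and put $\kappa=g^{3d+2}$. Then $\kappa^d\le m/g$.

A *superblock* is a dyadic interval of length $gm$, and a *supertile* is a product of $d$ superblocks. A pair of superblocks on different axes is *crowded* if more than $g^3$ points have ranks in both. For any two axes, at most $N/g^3$ of the $N/g^2$ pairs are crowded, which is a $1/g$ fraction. A tile is *light* if all its candidate sets have size at most $\kappa$, and *heavy* otherwise.

**Supertiles with a crowded pair.** For each pair of axes, run the algorithm of Section 3 with both among the $y$-axes. Enter a cube at level $gm$ only if its sides on these two axes form a crowded pair.

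By (4), the levels $q\ge gm$ cost $O(m^{d+1}/g)$. At each lower level, at most a $1/g$ fraction of the cubes is visited. The total cost is $O(m^{d+1}/g)$.

**Light tiles.** Evaluate $F$ on all of $\prod_iK_i(Q)$ for every light tile $Q$. This costs $\tilde O(m^d\kappa^d)=\tilde O(m^{d+1}/g)$.

**The remaining supertiles.** These contain a heavy tile and have no crowded pair. By Lemma 9(ii), there are $\tilde O(gm^d/\kappa)$ of them.

Fix a split of the axes. Compute all grids and shifts, in $O(m^d\log m)$ time. Also compute all $A$-tables at level $gm$ and all $B$-tables at level $m/g$. By (4), this costs $O(m^{d+1}/g)$.

Let $R_x\times R_y$ be a remaining supertile. There are $O(g^{2t})$ cubes $Y\subseteq R_y$ with side $q\in[m/g,\,gm]$. For each of them $N/q$ divides $gm$, so $R_x$ is a union of cells of $G(Y)$. A side of $R_x$ contains at most $g^2$ multiples of $N/q$. It contains at most $tg^3$ ranks of marked points, because no pair is crowded. Thus $R_x$ contains $O(g^{3s})$ cells of $G(Y)$.

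For these cells, recurrences (2) and (3) refer only to cells inside $R_x$. Run them from the stored levels to level $m$, and apply (1). Every table used has length $O(m)$, so the supertile costs $\tilde O(g^{3d}m)$. All remaining supertiles together cost

$$\tilde O(g^{3d+1}m^{d+1}/\kappa)=\tilde O(m^{d+1}/g).$$

One of the three cases covers $a^*$. Since $m=\Theta(\sqrt n)$, the theorem follows. ∎

### 5.2 Proof of Theorem 3(a)

Apply Lemma 9 with $g$ the largest power of two that is at most $m^{\delta/8}$. This takes $\tilde O(m^4/g)$ time.

Now call a pair of blocks on different axes *crowded* if more than $g$ points have ranks in both. There are at most $3N/g$ such pairs. Corollary 8 handles all tiles having a crowded pair in total time $\tilde O(m^4/g)$.

Let $Q$ be any other tile, and put $K=\max_i|K_i(Q)|$. At most $3g$ points have ranks in two or more sides of $Q$. On axes 1 and 2, start a new interval at the rank of each such point. This splits $Q$ into $O(g^2)$ boxes.

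On each box, every indicator $[r(p)\le a]$ depends on at most one coordinate of $a$. Hence, on that box,

$$c(a)=c_0+f_1(a_1)+f_2(a_2)+f_3(a_3).$$

Here $c_0$ is the count at the lowest corner, and $f_i\in\{0,\dots,m-1\}$ is the increase along axis $i$ from that corner. We can process the box in either of two ways.

- **Using candidates.** For each candidate $a_1$ in the box, apply Lemma 6 to the candidates for $a_2$ and $a_3$ in the box. This takes $\tilde O(K^2)$ time.
- **Using convolution.** Form $T_i[k]=\operatorname{opt}\{w_i(b):f_i(b)=k\}$ for $i=1,2,3$. Compute $T[k]=\operatorname{opt}_{k_1+k_2=k}T_1[k_1]T_2[k_2]$. Then combine $T$ with $T_3$ by sorting and Lemma 6. This takes $\tilde O(m^{2-\delta})$ time.

The second bound holds because $T$ reduces to an integer $(\min,+)$-convolution, as follows. Distinct nonzero products of two coordinates differ by a factor of at least $1+n^{-O(1)}$. So taking logarithms, scaling by a suitable polynomial in $n$, and rounding preserves all strict inequalities between products. Represent $\log0$ by a sufficiently negative integer, and negate all entries if $\operatorname{opt}=\max$. Appending $k_1$ as low-order digits reveals an optimal pair, from which we recover the exact product.

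The cheaper method costs at most the geometric mean of the two bounds, which is $\tilde O(Km^{1-\delta/2})$. By Lemma 9(ii), the sum over all boxes of all tiles is $\tilde O(g^3m^{4-\delta/2})$. The total time is

$$\tilde O\big(m^4/g+g^3m^{4-\delta/2}\big)=\tilde O(n^{2-\delta/16}).\qquad∎$$

## 6. Lower bounds

### 6.1 Proof of Theorem 4

We encode one vertex per axis, as in Chan's reduction for Klee's measure problem [5a]. The additional difficulty is to cancel the volume term. We do this by starting from a low-discrepancy set and modifying it locally.

We use Halton's theorem [12]. For every $L\ge2$, one can construct in $\tilde O(L)$ time a set $H\subset[0,1)^d$ of $L$ points, with $O(\log L)$-bit rational coordinates, such that

$$\big||H\cap R|-L\operatorname{vol}(R)\big|\le\Lambda$$

for every half-open box $R\subseteq[0,1)^d$. Here $\Lambda=O(\log^dL)$ is an explicit positive integer.

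Let the graph have vertices $0,\dots,M-1$ and no loops. Put

$$k=\tbinom d2,\qquad \eta=\tfrac1{4M},\qquad z_u=\tfrac12+2u\eta,\qquad E=4k\Lambda,\qquad W=4E.$$

Choose $L=\tilde O(M^2)$ so that $L\eta^22^{2-d}\ge W+\Lambda$.

**The base set.** For each pair of axes $i<j$, take the two translates $H+\eta\mathbf e_i$ and $H+\eta\mathbf e_j$ modulo 1, where $\mathbf e_i$ is the $i$-th unit vector. Let $P_0$ be the multiset union of these $2k$ translates, so $n=2kL$. A box $[0,\theta)$ translated modulo 1 along one axis is a union of at most two boxes. Hence, for all $\theta$,

$$\Big|C_{P_0}(\theta)-n\prod_i\theta_i\Big|\le E.\tag{5}$$

**The edges.** For each $i<j$ and each ordered pair $(u,v)$ of adjacent vertices, select $W$ points $p\in H$ with

$$p_i\in[z_u,z_u+\eta),\qquad p_j\in[z_v,z_v+\eta),\qquad p_l<\tfrac12\quad(l\ne i,j).$$

Enough such points exist by the choice of $L$. For fixed $i,j$, the selections for different pairs $(u,v)$ are disjoint.

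For each selected $p$, remove $p+\eta\mathbf e_i$ and $p+\eta\mathbf e_j$ from the two translates belonging to $(i,j)$. Insert $p$ and $p+\eta\mathbf e_i+\eta\mathbf e_j$ in their place. None of these four points wraps around. Call the resulting $n$-point multiset $P$.

One replacement increases the count at $\theta$ by exactly

$$[p_i<\theta_i\le p_i+\eta]\cdot[p_j<\theta_j\le p_j+\eta]\cdot\prod_{l\ne i,j}[p_l<\theta_l].$$

Let $b_{ij}(\theta)$ be the total increase due to the pair $(i,j)$, so that $C_P=C_{P_0}+\sum_{i<j}b_{ij}$. The intervals $(z_u,z_u+2\eta)$ are pairwise disjoint. Therefore $0\le b_{ij}\le W$, and $b_{ij}(\theta)>0$ only if $\theta_i$ and $\theta_j$ lie in the intervals of two adjacent vertices.

**The gap.** If $u_1,\dots,u_d$ is a clique, set $\theta_i=z_{u_i}+\eta$. Then every $b_{ij}(\theta)$ equals $W$, and (5) gives

$$nD^*(P)\ge kW-E=(4k-1)E.$$

If there is no $d$-clique, then at every $\theta$ some $b_{ij}$ vanishes. So

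$$nD^*(P)\le(k-1)W+E=(4k-3)E.$$

The ratio of the two bounds is $1+2/(4k-3)>1+d^{-2}$. ∎

### 6.2 The matching approximation algorithm

The following upper bound combines known tools. The same scheme is used for Kolmogorov–Smirnov distances in [13].

Take a Halton set $H$ of size $L=\tilde O(n/\varepsilon)$ with $D^*(H)\le\varepsilon/(4n)$. Then

$$\Delta=\sup_\theta\big|C_P(\theta)/n-C_H(\theta)/L\big|$$

is within $\varepsilon/(4n)$ of $D^*(P)$. Since $D^*(P)\ge1/(2n)$, the number $\Delta+\varepsilon/(4n)$ is a $(1+\varepsilon)$-approximation.

The value $\Delta$ is the largest absolute weighted depth of a point among $n+L$ orthants. Chan [5b] computes the maximum weighted depth among $S$ boxes in $\tilde O(S^{d/2})$ time. Two calls give a running time of $\tilde O((n/\varepsilon)^{d/2})$. So Theorem 4 is tight for every fixed $\varepsilon\in(0,d^{-2}]$.

### 6.3 Proof of Theorem 3(b)

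As in [6], we start from the decision version of convolution. We are given integer sequences $\alpha_1,\alpha_2,\alpha_3$, indexed by $0,\dots,M$, with entries in $[-U,U]$ for some $U=M^{O(1)}$. We must decide whether there are indices with

$$k_1+k_2+k_3=M\qquad\text{and}\qquad\sum_i\alpha_i(k_i)<0.$$

Up to reversing and negating sequences, this is the problem MaxConv UpperBound. Cygan et al. [8] show that a truly subquadratic algorithm for it gives one for $(\min,+)$-convolution.

Put $\rho=1+1/M$, $\tau=1/(400UM)$, $\lambda=M+\frac12$ and $n=64\lambda$. Define

$$\zeta_i(k)=\tfrac14\,\rho^{\,k-M/3+\tau\alpha_i(k)}\qquad(0\le k\le M).$$

Each $\zeta_i$ is strictly increasing, with values in $(0,\frac12)$.

Let $o=(\zeta_1(0),\zeta_2(0),\zeta_3(0))$. The multiset $P$ contains $n_0=n-3M$ copies of $o$. For each axis $i$ and each $1\le k\le M$, it also contains the point obtained from $o$ by changing coordinate $i$ to $\zeta_i(k)$.

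Call $C_P(\theta)-n\prod_i\theta_i$ the *excess* of $[0,\theta)$, and call its negative the *deficit*. A box missing $o$ is empty and has deficit at most $n/2$. A box containing $o$ has deficit at most $3M$.

The supremum of the excess is the largest excess of a closed box with corner $(\zeta_1(k_1),\zeta_2(k_2),\zeta_3(k_3))$. With $\ell=\sum_ik_i$ and $S=\sum_i\alpha_i(k_i)$, that excess is

$$n_0+\ell-\lambda\rho^{\,\ell-M+\tau S}.\tag{6}$$

The function $\phi(\ell)=\ell-\lambda\rho^{\ell-M}$ is concave, and

$$\phi(M)=-\tfrac12,\qquad\phi(M+1)=-\tfrac12-\tfrac1{2M},\qquad\phi(M-1)=-\tfrac12-\tfrac1{2M+2}.$$

Since $\ell\le3M$ and $|S|\le3U$, expression (6) differs from $n_0+\phi(\ell)$ by at most

$$\lambda e^2\cdot\frac{6\tau U}{M}<\frac1{2M+2}.$$

Consequently, triples with $\ell\ne M$ have excess less than $n_0-\frac12$. Triples with $\ell=M$ have excess greater than $n_0-1>n/2$, so deficits do not determine the discrepancy.

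For $\ell=M$, expression (6) equals $n_0-\frac12+\lambda(1-\rho^{\tau S})$. If $S\ge0$, this is at most $n_0-\frac12$. If $S\le-1$, it is at least $n_0-\frac12+\frac\tau2$, because $\lambda\ln\rho\ge1$.

Thus $nD^*(P)$ distinguishes yes-instances from no-instances with a gap of $\tau/2$. Rounding the values $\zeta_i(k)$ to sufficiently many bits, still $O(\log M)$, preserves their order and half of this gap. The reduction takes $\tilde O(M)$ time and produces $O(M)$ points. ∎
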